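\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathcal R}
\newcommand{\mV}{\mathcal V}
\newcommand{\mL}{\mathcal L}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mN}{\mathcal N}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\begin{abstract}
We study $H=p(-\Delta)+V$ on $\R^3$, where $p$ is any real monic polynomial of degree at least two and $V$ has compact support. For almost every $V$ we show that $e^{-itH}P_{ac}(H)$ decays locally like $|t|^{-1+\eps}$, however slowly the free evolution decays. If the symbol has a sphere of critical points this exponent is sharp, and no compactly supported potential gives time integrable decay. Baire generic potentials behave differently. For $\Delta^2+\Delta+V$ the generic rate is exactly $|t|^{-1/2}$. If there are two critical spheres, or a degenerate one, then a generic smooth potential, however small, destroys every rate of decay and every global Strichartz estimate, although $H$ has no embedded eigenvalues.
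\end{abstract}

\title[Local dispersive estimates and critical spheres]{Almost sure and generic local dispersive estimates for higher order Schr\"odinger equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of solutions to
\begin{equation}\label{eq:main}
i\psi_t=H\psi,\qquad H=H_0+V,\qquad H_0=p(-\Delta),\qquad x\in\R^3.
\end{equation}
Throughout, $p$ is a real monic polynomial of degree $m\geq2$, and $V$ is real, bounded and compactly supported. Up to a factor, $H_0$ is an arbitrary self-adjoint differential operator of order at least four that commutes with translations and rotations. Its spectrum is $[\lambda_0,\infty)$ with $\lambda_0=\min_{s\geq0}p(s)$. We write $P_{ac}(H)$ for the absolutely continuous spectral projection.

The free kernel on the diagonal is a multiple of $\int_0^\infty e^{-itp(s)}\sqrt s\,ds$. A point $s_*>0$ at which $p-p(s_*)$ vanishes to order $\mu\geq2$ contributes a term of size $|t|^{-1/\mu}$. We call $\{|\xi|^2=s_*\}$ a critical sphere, and we set
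$$
Z=\text{number of zeros of $p'$ in $(0,\infty)$, counted with multiplicity.}
$$
We let $\nu$ be the order of vanishing of $p-p(0)$ at $s=0$.

For $H_0=\Delta^2$, Goldberg and Green \cite{GG} showed that a potential which removes the zero energy resonance improves the weighted decay rate from $|t|^{-3/4}$ to the integrable rate $|t|^{-5/4}$. They list the operator $\Delta^2+\Delta+V$, for which $Z=1$, as an open case. We determine, for every $p$, how a typical compactly supported potential changes the local decay.

Our first result says that almost every potential restores the rate $|t|^{-1}$, up to an arbitrarily small loss. Let $V_0$ be any real, bounded, compactly supported function, and let $\chi\geq0$ be a nonzero smooth function with compact support in the open unit ball. Put
\begin{equation}\label{eq:random}
V_\omega=V_0+\chi\sum_{\alpha\in\Z^3}a_\alpha\omega_\alpha e_\alpha,\qquad e_\alpha(x)=\cos(\alpha\cdot x)+\sin(\alpha\cdot x),
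\end{equation}
where the $\omega_\alpha$ are independent and uniformly distributed on $[-1,1]$. We assume that
\begin{equation}\label{eq:coeff}
a_\alpha>0,\qquad \sum_\alpha a_\alpha<\infty,\qquad a_\alpha\gtrsim|\alpha|^{-\sqrt{\log\log|\alpha|}}\quad\text{for }|\alpha|\geq3.
\end{equation}
This includes all summable power laws. It also allows the random part to be smooth and arbitrarily small in $C^\infty$.

\begin{theorem}\label{thm:as}
Let $p$ be arbitrary and $H=H_0+V_\omega$. Almost surely, for every ball $B$ and every $\eps>0$,
$$
\|e^{-itH}P_{ac}(H)\|_{L^1(B)\to L^\infty(B)}\les|t|^{-1+\eps},\qquad|t|\geq1.
$$
If $Z=0$, the right side may be replaced by $|t|^{-1-\frac1{2\nu}}$.
\end{theorem}

The constant depends on $\omega$, $B$ and $\eps$. No assumption is made on eigenvalues or resonances. Since $V_0$ is arbitrary, the estimate holds for almost every potential in the sense of prevalence, \cite{HSY}. For $H_0=(\Delta+1)^{2k}$, for example, the free rate is only $|t|^{-\frac1{2k}}$. The exponent $1$ cannot be improved when there is a critical sphere.

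\begin{theorem}\label{thm:sharp}
If $Z\geq1$, then for every ball $B$ and every real bounded $V$ supported in $\overline B$,
$$
\int_1^\infty\|e^{-itH}P_{ac}(H)\|_{L^2(B)\to L^2(B)}\,dt=\infty.
$$
\end{theorem}

Thus a compactly supported potential can produce time integrable local decay if and only if $Z=0$. In particular, the integrable bound of \cite{GG} has no analogue for $\Delta^2+\Delta+V$ with such potentials, whatever weights are used.

When $Z\geq1$, measure and category give different answers. Let $\mV$ be the Fr\'echet space of real smooth functions supported in the closed unit ball. For $f\in\mV$ define
$$
M_f(T)=\frac1T\int_0^T\big|\la e^{-itH}P_{ac}(H)f,f\ra\big|\,dt.
$$

\begin{theorem}\label{thm:generic}
Fix a nonzero $f\in\mV$ and a positive function $\vartheta$ with $\vartheta(T)\to0$ as $T\to\infty$. For all $V$ in a dense $G_\delta$ subset of $\mV$, the spectrum of $H$ in $(\lambda_0,\infty)$ is purely absolutely continuous, and the following hold for every ball $B$ and $|t|\geq1$.
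\begin{enumerate}[i)]
\item If $Z=0$, then $\|e^{-itH}P_{ac}(H)\|_{L^1(B)\to L^\infty(B)}\les|t|^{-1-\frac1{2\nu}}$.
\item If $Z=1$, then $\|e^{-itH}P_{ac}(H)\|_{L^1(B)\to L^\infty(B)}\les|t|^{-\frac12}$, and
$$
\limsup_{T\to\infty}T^{\frac12}M_f(T)/\vartheta(T)=\infty.
$$
\item If $Z\geq2$, then $\limsup_{T\to\infty}M_f(T)/\vartheta(T)=\infty$.
\end{enumerate}
Moreover, if $Z\geq2$ the potentials for which $H$ has an eigenvalue in $(\lambda_0,\infty)$ are dense in $\mV$.
\end{theorem}

With $\vartheta(T)=1/\log(2+T)$, part iii) and H\"older's inequality give
$$
\|e^{-itH}P_{ac}(H)f\|_{L^q_t(\R;L^r_x(\R^3))}=\infty\qquad\text{for all }1\leq q<\infty,\ 1\leq r\leq\infty.
$$
So every global Strichartz estimate fails, for one fixed smooth and compactly supported datum. The simplest example is $H_0=-(\Delta+1)^3$, whose free rate is $|t|^{-1/3}$. Here $H_0+1\geq-\frac34\Delta$, so by Hardy's inequality a small $V$ creates no eigenvalue in $(-\infty,-1]$. Hence there are arbitrarily small $V\in C_c^\infty$ for which the whole spectrum of $H$ is absolutely continuous and $e^{-itH}$ decays more slowly than any prescribed rate.

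The study of local decay through threshold expansions goes back to Jensen and Kato \cite{JK}, and to Murata \cite{Mur} for elliptic symbols with nondegenerate critical points. For $(-\Delta)^m+V$ there is now a detailed theory of decay estimates and wave operators, see \cite{EGT,FSWY,GG,EG,WY,CSWY}. The operator $\Delta^2-\Delta+V$ is treated in \cite{Feng}. In all of these works the singular part of the free resolvent has finite rank. Our statements for $Z=0$ are of the same nature, and are included to complete the classification. Those papers allow polynomially decaying potentials and most of them prove bounds that are global in space. We do not address either point here.

At a critical sphere the singular part has infinite rank. Its effect on the discrete spectrum has been studied in \cite{LSW,HS,CM}, but we know of no earlier determination of the perturbed decay rate. The known counterexamples to dispersive and Strichartz estimates in \cite{GV,EGG,GVV} use rough or slowly decaying potentials. Embedded eigenvalues for $(-\Delta)^m+V$ with $V\in C_c^\infty$ are constructed in \cite{FSWY} from exponentially decaying free solutions, and we use such solutions as well. That embedded eigenvalues are generically absent is known in other settings, \cite{AHS}, and our use of Baire's theorem follows the pattern of \cite{Sim}.

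The idea behind Theorem~\ref{thm:as} is as follows. At distance $E$ from a threshold, only angular momenta up to $n\approx\log(1/E)/\log\log(1/E)$ feel the singularity. If the resolvent is large there is an approximate solution that hardly radiates, and this is an overdetermined condition on a space of dimension about $n^2$. We exclude it with the net argument used for the least singular value of a rectangular random matrix, see \cite{LPRT}. Our matrix entries are far from independent, and quantitative unique continuation takes the place of independence. It costs a factor $e^{o(n\log n)}=E^{-o(1)}$ per equation, which is just affordable. Random potentials have been used to bound singular values from below in the study of resonances by Sj\"ostrand \cite{Sj}.

We now fix the set-up. Let $B=B(0,R)$ be a ball whose closure contains the supports of all potentials under discussion. Except in Section~\ref{sec:lower} we take $R>1$. Operators are compressed to $L^2(B)$, unmarked norms refer to this space, and the inner product is linear in the first variable. For $\Im z>0$ let $\mR_0(z)$ and $\mR_V(z)$ be the compressions of $(H_0-z)^{-1}$ and $(H-z)^{-1}$. Then
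\begin{equation}\label{eq:resid}
\mR_V=(1+\mR_0V)^{-1}\mR_0,\qquad(1+\mR_0V)^{-1}=1-\mR_VV.
\end{equation}
For real $\lambda$ the same symbols denote boundary values from the upper half plane. By Stone's formula, the compression of $e^{-itH}\eta(H)P_{ac}(H)$ is
\begin{equation}\label{eq:stone}
\frac1\pi\int_\R e^{-it\lambda}\eta(\lambda)\Im\mR_V(\lambda)\,d\lambda.
\end{equation}
The thresholds are $p(0)$ and the values of $p$ at its positive critical points.

\begin{defin}
We say that $D(a)$ holds at $\lambda_c\in\R$ if $\lambda_c$ has a neighborhood $I$ such that, for each $\eta\in C_c^\infty(I)$, the norm of \eqref{eq:stone} is $O(|t|^{-a})$.
\end{defin}

We write $A\les A'$ if $A\leq CA'$, and $A\approx A'$ if also $A'\les A$. The $Y_{\ell q}$ are a real orthonormal basis of spherical harmonics, and $\Pi_\ell$ is the projection onto angular momentum $\ell$. The spherical Bessel and Hankel functions are $j_\ell$ and $h^{(1)}_\ell$.

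Section~\ref{sec:free} contains a decomposition of the free resolvent and a unique continuation estimate. Section~\ref{sec:origin} treats the threshold coming from $\xi=0$. The main almost sure bound is proved in Section~\ref{sec:random}, and the lower bound for Theorem~\ref{thm:sharp} in Section~\ref{sec:lower}. Section~\ref{sec:generic} constructs the dense sets of potentials needed for Theorem~\ref{thm:generic}. In Section~\ref{sec:high} we handle the remaining energies and prove the three theorems.

\section{The Free Resolvent}\label{sec:free}

Let $\Im z>0$ be such that the roots $s_1,\dots,s_m$ of $p(s)=z$ are simple. Write $s_j=\kappa_j^2$ with $\Im\kappa_j>0$. Partial fractions and the identity $\sum_j1/p'(s_j)=0$ give
\begin{equation}\label{eq:R0}
\mR_0(z)(x,y)=\sum_{j=1}^m\frac{e^{i\kappa_jr}-1}{4\pi r\,p'(s_j)},\qquad r=|x-y|.
\end{equation}
Fix $\lambda_c\in\R$. For $z$ near $\lambda_c$ the $s_j$ form clusters, one around each root $s_*$ of $p-\lambda_c$. If $s_*$ has multiplicity $\mu$, then in its cluster
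\begin{equation}\label{eq:cluster}
|s_j-s_*|\approx|z-\lambda_c|^{\frac1\mu},\qquad|p'(s_j)|\approx|z-\lambda_c|^{1-\frac1\mu}.
\end{equation}
Let $J(\kappa)$ have kernel $\sin(\kappa r)/(4\pi r)$, and write
\begin{equation}\label{eq:split}
\mR_0(z)=G(z)+\Sigma(z),\qquad\Sigma(z)=i\sideset{}{'}\sum_j\frac{J(\kappa_j)}{p'(s_j)},
\end{equation}
where the prime restricts the sum to the clusters around roots $s_*\geq0$.

The kernel of $G$ is made up of sums $\sum F(s_j)/p'(s_j)$ over whole clusters, with $F$ analytic near the cluster. By the residue theorem, $G$ is analytic in a full neighborhood of $\lambda_c$. Its kernel is continuous, symmetric, smooth for $x\neq y$, and real when $z$ is real. It is a fundamental solution of $H_0-z$, because the kernel of $\Sigma$ solves the homogeneous equation. We use these kernels to extend $Gf$ and $\mR_0f$ to all of $\R^3$.

For real $\lambda\neq\lambda_c$ near $\lambda_c$, a positive root has $\kappa_j=\sqrt{s_j}\operatorname{sgn}p'(s_j)$, and the other roots together contribute a real kernel. Hence
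\begin{equation}\label{eq:ImR0}
\Im\mR_0(\lambda)=\Im\Sigma(\lambda)=\sum_{s_j>0}\frac{J(\sqrt{s_j})}{|p'(s_j)|},
\end{equation}
and each summand is a nonnegative operator. We recall that
\begin{equation}\label{eq:bessel}
J(\kappa)(x,y)=\kappa\sum_{\ell,q}j_\ell(\kappa|x|)j_\ell(\kappa|y|)Y_{\ell q}(\hat x)Y_{\ell q}(\hat y),\qquad j_\ell(w)=\frac{w^\ell\,(1+O(\ell^{-1}))}{(2\ell+1)!!},
\end{equation}
the second formula being uniform for bounded $w\in\mathbb C$. So for bounded $\kappa$ and large $\ell$,
\begin{equation}\label{eq:bl}
\|J(\kappa)\Pi_\ell\|\approx b_\ell|\kappa|^{2\ell+1},\qquad b_\ell:=\frac{R^{2\ell+3}}{(2\ell+3)((2\ell+1)!!)^2}=e^{-2\ell\log\ell+O(\ell)}.
\end{equation}
If $\kappa>0$, then $J(\kappa)\Pi_\ell$ is a positive multiple of a projection of rank $2\ell+1$.

Let $\lambda$ be real with $E=|\lambda-\lambda_c|>0$ small. The $\kappa_j$ continue analytically from the upper half plane to the disc $|z-\lambda|\leq E/2$, and so does $\Sigma$. On this disc $\Sigma(z)$ commutes with each $\Pi_\ell$, and
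\begin{equation}\label{eq:Sigma}
\|\Sigma(z)\Pi_\ell\|\les E^{-1}e^{-2\ell\log\ell+C\ell},\qquad\operatorname{rank}\Sigma(z)\Pi_\ell\leq m(2\ell+1).
\end{equation}

We need the following form of the classical Carleman argument.

\begin{lemma}\label{lem:ucp}
Let $\|q\|_\infty\leq K$, $0<\rho\leq K$ and $A\geq1$. Suppose that $(H_0+q)u=0$ in $B(x_0,20\rho)$ and $\sup_{B(x_0,20\rho)}|u|\leq e^A\sup_{B(x_0,\rho)}|u|$. Then, with $C=C(p,K)$,
$$
\sup_{B(x,r)}|u|\geq(r/\rho)^{CA}\sup_{B(x_0,\rho)}|u|,\qquad x\in B(x_0,\rho),\quad0<r\leq\rho/2.
$$
In particular, a nonzero solution on a connected open set cannot vanish to infinite order at a point.
\end{lemma}

\begin{proof}
For integers $\tau\geq1$ and $w\in H^2$ with compact support in $\R^3\setminus\{0\}$,
\begin{equation}\label{eq:carleman}
\tau\big\||y|^{-\tau}w\big\|_{L^2}\leq4\big\||y|^{2-\tau}\Delta w\big\|_{L^2}.
\end{equation}
Indeed, put $w=|y|^{\tau-3/2}v$ and $\sigma=\log|y|$. In angular momentum $\ell$ the operator $|y|^2\Delta$ becomes $(\partial_\sigma+\tau-\frac32-\ell)(\partial_\sigma+\tau-\frac12+\ell)$, whose symbol has modulus at least $\tau/4$.

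Rescale so that $\rho=1$ and $\sup_{B(x_0,1)}|u|=1$, and take $x$ as the origin. The coefficients stay bounded, so $U=(u,\Delta u,\dots,\Delta^{m-1}u)$ satisfies $|\Delta U|\les|U|$. Apply \eqref{eq:carleman} to $U$ times a cut-off that equals one for $r/2\leq|y|\leq6$ and is supported in $r/4\leq|y|\leq7$. For large $\tau$ the term containing $\Delta U$ is absorbed. Interior elliptic estimates for the commutator terms then give
$$
1\les\|u\|_{L^2(B(x,3))}\les(12/r)^{\tau+2m}\sup_{B(x,r)}|u|+2^{-\tau}e^A.
$$
Taking $\tau$ to be a large multiple of $A$ proves the estimate. It shows that a solution vanishing to infinite order at a point vanishes near that point, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:inv}
For any $V$, the operator $1+G(\lambda_c)(V+g\chi)$ is invertible for all $g\in\R$ outside a discrete set.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem it is enough to prove injectivity for $g=i$. Let $u=-G(\lambda_c)(V+i\chi)u$. Since $G(\lambda_c)$ is self-adjoint, $\la(V+i\chi)u,u\ra$ is real, so $\chi u=0$. Then $(H-\lambda_c)u=0$, and $u=0$ by Lemma~\ref{lem:ucp}.
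\end{proof}

Finally, let $F$ be an operator valued function on $(0,\infty)$ that vanishes for large $E$. Splitting at $E=1/|t|$ and integrating by parts, as in \cite[Section 2]{GG}, we have for $a\in(0,1)\cup(1,2)$
\begin{equation}\label{eq:osc}
\|F^{(j)}(E)\|\les E^{a-1-j}\ \text{ for }0\leq j\leq\lceil a\rceil\quad\Longrightarrow\quad\Big\|\int_0^\infty e^{-itE}F(E)\,dE\Big\|\les|t|^{-a}.
\end{equation}

\section{Local bounds when the critical point is the origin}\label{sec:origin}

This section deals with the finite rank case.

\begin{prop}\label{prop:origin}
Let $\lambda_c=p(0)$, and suppose that $p-\lambda_c$ has no multiple positive root. Call $V$ regular if
\begin{equation}\label{eq:regular}
\liminf_{\delta\downarrow0}\delta^{\frac1{4\nu}}\|\mR_V(\lambda_c+i\delta)\|=0.
\end{equation}
If $V$ is regular, then $D(1+\frac1{2\nu})$ holds at $\lambda_c$. For any $V$, the potential $V+g\chi$ is regular for almost every $g\in\R$.
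\end{prop}

\begin{proof}
Let $\zeta=(\lambda_c-z)^{1/(2\nu)}$. Each $\kappa_j$ that appears in $\Sigma$ is analytic in $\zeta$ near $\zeta=0$. Only the cluster at zero is singular, and its Laurent coefficients have polynomial kernels, so they have finite rank. By \eqref{eq:resid} and the meromorphic Fredholm theorem, \cite[Theorem XIII.13]{RS}, $\mR_V$ is meromorphic in $\zeta$ near zero. Condition \eqref{eq:regular} says that there is no pole at $\zeta=0$. In that case $\Im\mR_V(\lambda)$ is a constant plus a remainder to which \eqref{eq:osc} applies on each side of $\lambda_c$, with $a=1+\frac1{2\nu}$. The constant contributes a rapidly decaying term to \eqref{eq:stone}.

For the second claim we use spectral averaging, as in \cite{CH}. Let $w=\chi^{1/2}$, $h\in L^2(B)$ and $\Im z>0$. The function $F(g,z)=\Im\la\mR_{V+g\chi}(z)wh,wh\ra$ is bounded, nonnegative and harmonic in $\Im g\leq0$. If $(H-i\chi-z)u=wh$, then pairing with $u$ and taking imaginary parts gives $\|wu\|\leq\|h\|$. Hence
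$$
\int_\R F(g,z)\frac{dg}{\pi(1+g^2)}=F(-i,z)\leq\|h\|^2.
$$
By Fatou's lemma, for almost every $g$ we have $\liminf_{\delta\downarrow0}F(g,\lambda_c+i\delta)<\infty$ for all $h$ in a countable dense set.

Fix such a $g$, and suppose that $\mR_{V+g\chi}$ has leading term $\zeta^{-j}A$ with $j\geq1$. The harmonic function $\Im(\zeta^{-j}\la Awh,wh\ra)$ of $z$ is nonnegative in the upper half plane, being a scaling limit of $F$. It vanishes on the vertical ray from $\lambda_c$, so it is identically zero. Therefore $wAw=0$. The range of $A$ consists of solutions of $(H+g\chi-\lambda_c)u=0$ in $B$, so Lemma~\ref{lem:ucp} gives $Aw=0$. Since $A$ equals its transpose, $wA=0$. Applying the lemma again gives $A=0$, a contradiction.
\end{proof}

\section{Local bounds when the potential is random}\label{sec:random}

We now come to the main estimate. In this section $V=V_\omega$.

\begin{prop}\label{prop:random}
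Suppose that $p-\lambda_c$ has a positive root. Then almost surely $D(a)$ holds at $\lambda_c$ for every $a<1$.
\end{prop}

We treat the two sides $\lambda=\lambda_c\pm E$ separately. Below $\lambda_0$ the density $\Im\mR_V$ vanishes. On any remaining side, the largest root of $p(s)=\lambda$ converges to some $s_*>0$ as $E\downarrow0$. For the upper sign this holds because it exceeds the given positive root. For the lower sign it holds because this root is positive and increases as $E\downarrow0$. Fix such a side and $0<\eps<\frac16$, and put
$$
\beta=E^\eps,\qquad n=\Big\lceil\frac{2\log(1/E)}{\log\log(1/E)}\Big\rceil.
$$
Here and below $E$ is small, and $o(1)$ refers to $E\to0$. Then $n\log n=(2+o(1))\log(1/E)$. Consequently
\begin{equation}\label{eq:scales}
e^{o(n\log n)}=E^{o(1)},\qquad e^{-2\ell\log\ell+O(\ell)}=E^{4\ell/n+o(1)}\quad\text{for }\ell\approx n.
\end{equation}

Let $X\subset L^2(B)$ be the span of the functions $j_\ell(\kappa_j|x|)Y_{\ell q}(\hat x)$ with $\ell<n$ and $1\leq j\leq m$, at energy $\lambda$. It is invariant under complex conjugation, and $N:=\dim X\leq mn^2$. Let $X_\R$ be the set of its real elements, and $\Pi_X$ the orthogonal projection onto $X$. Write $G$, $\Sigma$ for $G(\lambda)$, $\Sigma(\lambda)$, and $\Pi_{<n}=\sum_{\ell<n}\Pi_\ell$. By \eqref{eq:bessel}, \eqref{eq:Sigma} and \eqref{eq:scales},
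\begin{equation}\label{eq:trunc}
\Sigma\Pi_{<n}=\Pi_X\Sigma\Pi_X,\qquad\|\Sigma-\Sigma\Pi_{<n}\|\leq E.
\end{equation}

The first lemma does not involve the potential. It says that the vectors in the graph of $\Sigma$ which hardly radiate lie near a subspace of dimension well below $N$.

\begin{lemma}\label{lem:subspace}
There is a real subspace $\mL\subset X_\R\times X_\R$ with $\dim\mL\leq N-c\eps^2n^2$ such that, for all $y\in X$,
$$
\operatorname{dist}\big((\Sigma y,y),\mL+i\mL\big)\les\beta(\|y\|+\|\Sigma y\|)+\big(\beta^{-1}\Im\la\Sigma y,y\ra\big)^{\frac12}.
$$
\end{lemma}

\begin{proof}
We first find a subspace of $X$ of dimension $M\geq c\eps^2n^2$ on which
\begin{equation}\label{eq:absorb}
\Im\la\Sigma y,y\ra\geq\beta(\|y\|^2+\|\Sigma y\|^2).
\end{equation}
Let $\mu\geq1$ be the multiplicity of $s_*$ and $\gamma=1-1/\mu$. Let $Q(s)=\prod(s-s_j)$, where the product is over the roots outside the cluster of $s_*$. Fix a nonzero $\varphi\geq0$ in $C_c^\infty(0,R)$. For a normalized spherical harmonic $Y$ of degree $\ell$, set $u=Q(-\Delta)(\varphi(|x|)Y(\hat x))$. We restrict $\ell$ to the range
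$$
\gamma+\eps/4\leq4\ell/n\leq\gamma+\eps/2.
$$
Since $J(\kappa_j)u=Q(s_j)J(\kappa_j)(\varphi Y)$, only the cluster of $s_*$ contributes to $\Sigma u$. This cluster contains a positive root, and $|Q(s_j)|\approx1$ on it. By \eqref{eq:cluster}, \eqref{eq:ImR0}, \eqref{eq:bessel} and \eqref{eq:scales},
$$
\|u\|\les n^{2m},\qquad\|\Sigma u\|\leq E^{4\ell/n-\gamma+o(1)}\leq1,\qquad\Im\la\Sigma u,u\ra\geq E^{4\ell/n-\gamma+o(1)}\geq E^{\eps/2+o(1)}.
$$
By rotation invariance, the inequality \eqref{eq:absorb} holds on the span of all these $u$, which has dimension at least $c\eps^2n^2$. By \eqref{eq:trunc}, replacing $u$ with $\Pi_Xu$ changes neither $\Sigma u$ nor $\la\Sigma u,u\ra$. So $\Pi_X$ is injective on this span, and its image is the required subspace.

On $X$ consider $S=(1+i\Sigma)(1-i\Sigma)^{-1}$. With $v=(1-i\Sigma)y$ we have
$$
\|v\|^2-\|Sv\|^2=4\Im\la\Sigma y,y\ra.
$$
Thus $S$ is a contraction, and its matrix in a real orthonormal basis is symmetric. Takagi's factorization, \cite[Corollary 4.4.4]{HJ}, gives an orthonormal basis $u_k$ of $X$ and numbers $d_k\in[0,1]$ with $S\overline{u_k}=d_ku_k$. By \eqref{eq:absorb} and the min-max principle, $1-d_k^2\geq\beta$ for at least $M$ indices. Let $\mL$ be the real span of the pairs $(\Im u_k,\Re u_k)$ with $1-d_k^2<\beta$.

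The map $(h,y)\mapsto(y-ih,y+ih)$ is a multiple of a unitary map. It takes these pairs to $(\overline{u_k},u_k)$, and it takes $(\Sigma y,y)$ to $(v,Sv)=\sum c_k(\overline{u_k},d_ku_k)$. Replacing $d_k$ by $1$ in the terms with $1-d_k^2<\beta$ costs at most $\beta\|v\|$. The remaining terms satisfy $\sum|c_k|^2\leq4\beta^{-1}\Im\la\Sigma y,y\ra$. This proves the lemma.
\end{proof}

The dependence on $\omega$ is governed by products of two solutions. We must show that two solutions cannot be extremely small on complementary sets.

\begin{lemma}\label{lem:product}
Fix $K\geq1$ and a ball $B'\subset B$. Suppose that $\|q\|_\infty\leq K$, and that $u=\psi$ and $u=\phi$ both satisfy
$$
(H_0+q)u=0\ \text{ in }B(0,20R),\qquad\sup_{B(0,20R)}|u|\leq e^{Kn},\qquad\sup_B|u|\geq1/K.
$$
Then $\sup_{B'}|\psi\phi|\geq e^{-Cn\log\log n}$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ucp}, both functions satisfy
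\begin{equation}\label{eq:order}
\sup_{B(x,r)}|u|\geq r^{Cn},\qquad x\in B,\quad r\leq\tfrac12.
\end{equation}
We also use a standard selection argument. Suppose $\sup_{B(x,\delta)}|u|\leq e^A|u(x)|$ and $r\leq\delta/2$. Then there is a point $x'$ with
\begin{equation}\label{eq:select}
B(x',r)\subset B(x,\delta),\qquad|u(x')|\geq|u(x)|,\qquad\sup_{B(x',r)}|u|\leq e^{2Ar/\delta}|u(x')|.
\end{equation}
Otherwise we could take $\lfloor\delta/r\rfloor$ steps of length less than $r$ from $x$, gaining a factor larger than $e^{2Ar/\delta}$ at each step, and $|u|$ would exceed $e^A|u(x)|$.

Let $\rho=1/\log n$. By \eqref{eq:order}, $|\psi|\geq e^{-Cn}$ at some point near the center of $B'$. Apply \eqref{eq:select} there, with $\delta\approx1$ and $r=20\rho$. We get a ball $B(x_1,20\rho)\subset B'$ on which $|\psi|\leq e^{Cn/\log n}|\psi(x_1)|$, and $|\psi(x_1)|\geq e^{-Cn}$. Lemma~\ref{lem:ucp} on this ball gives
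\begin{equation}\label{eq:psilow}
\sup_{B(x,n^{-3})}|\psi|\geq n^{-Cn/\log n}e^{-Cn}\geq e^{-C'n}\qquad\text{for all }x\in B(x_1,\rho).
\end{equation}
Next, \eqref{eq:order} gives a point of $B(x_1,\rho/2)$ at which $|\phi|\geq e^{-Cn\log\log n}$. Apply \eqref{eq:select} there, with $\delta=\rho/2$ and $r=n^{-2}$. We get $x_2\in B(x_1,\rho)$ with $|\phi(x_2)|\geq e^{-Cn\log\log n}$ and $|\phi|\leq2|\phi(x_2)|$ on $B(x_2,n^{-2})$. By the interior gradient estimate, $|\phi|\geq|\phi(x_2)|/2$ on all of $B(x_2,n^{-3})$. Now use \eqref{eq:psilow} with $x=x_2$.
\end{proof}

Let $\Omega_K$ be the event that $1+G(\lambda_c)V_\omega$ has an inverse of norm at most $K$. By Lemma~\ref{lem:inv} in the variable $\omega_0$, the union of the $\Omega_K$ has probability one. We fix $K$ and let constants depend on it. On $\Omega_K$ we have $\|(1+GV_\omega)^{-1}\|\leq2K$ for small $E$, and we define the real operator
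$$
T_\omega=\Pi_XV_\omega(1+GV_\omega)^{-1}:X\to X.
$$

\begin{lemma}\label{lem:smallball}
Fix $C_0\geq1$. Uniformly in $h,y\in X_\R$ with $C_0^{-1}\leq\|h\|\leq C_0$,
$$
\PP\big(\omega\in\Omega_K:\|T_\omega h+y\|\leq C_0\beta\big)\leq\big(\beta E^{-o(1)}\big)^N.
$$
\end{lemma}

\begin{proof}
Each $e\in X$ extends to a solution of $(H_0-\lambda)e=0$ on $\R^3$, and
\begin{equation}\label{eq:growth}
\sup_{B(0,20R)}|e|\leq e^{Cn}\|e\|.
\end{equation}
To see this, it suffices to treat each of the $n^2$ spherical harmonic components. For such a component, $(e,\Delta e,\dots,\Delta^{m-1}e)=U(r)Y_{\ell q}$, where $U''+\frac2rU'=(\ell(\ell+1)r^{-2}+A_0)U$ with a bounded constant matrix $A_0$. Interior estimates control the region $r\leq R/2$, including $U$ and $U'$ at $R/2$. Gronwall's inequality for $n|U|+|U'|$ controls the rest.

Let $F(\omega)=T_\omega h\in X_\R$. Take $\omega\in\Omega_K$ and a unit vector $e\in X_\R$. Differentiation gives
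$$
\la\partial_{\omega_\alpha}F,e\ra=a_\alpha\int\chi\psi\phi\,e_\alpha\,dx,\qquad\psi=(1+GV_\omega)^{-1}h,\quad\phi=(1+GV_\omega)^{-1}e.
$$
The formulas $\psi=h-GV_\omega\psi$ and $\phi=e-GV_\omega\phi$ extend $\psi$ and $\phi$ to solutions of $(H-\lambda)u=0$ on $\R^3$. By \eqref{eq:growth} they satisfy the hypotheses of Lemma~\ref{lem:product}. So $\Phi=\chi\psi\phi$ obeys
$$
\|\Phi\|_\infty\geq A^{-1},\qquad\|\Phi\|_{C^1}\leq A,\qquad A=e^{Cn\log\log n}.
$$
It follows that $\|\Phi\|_{L^2}\gtrsim A^{-4}$. The $e_\alpha$ are an orthogonal basis of $L^2([-\pi,\pi]^3)$, and the modes of $\Phi$ with $|\alpha|>A^6$ have total norm $O(A^{-5})$. Hence $|\int\Phi e_\alpha|\gtrsim A^{-13}$ for some $|\alpha|\leq A^6$. Since $\log A\sqrt{\log\log A}=o(n\log n)$, we conclude from \eqref{eq:coeff} and \eqref{eq:scales} that
\begin{equation}\label{eq:onto}
\max_{|\alpha|\leq A^6}|\la\partial_{\omega_\alpha}F,e\ra|\geq E^{o(1)},
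\end{equation}
uniformly in $e$, $h$ and $\omega\in\Omega_K$.

Among the vectors $\partial_{\omega_\alpha}F$ with $|\alpha|\leq A^6$, choose $N$ whose determinant has the largest modulus. Let $I$ be the set of their indices. By Cramer's rule, each of the other vectors is a combination of the chosen ones with coefficients in $[-1,1]$. So by \eqref{eq:onto}, the derivative of $F$ in the variables $(\omega_\alpha)_{\alpha\in I}$ has least singular value at least $\delta$, for some $\delta=E^{o(1)}\leq1$ that is independent of $\omega$. There are at most $(CA^{18})^N=E^{-o(1)N}$ possible sets $I$.

Fix $I$ and freeze the other variables. Let $\Gamma\subset[-1,1]^I$ be the set of points of $\Omega_K$ at which this lower bound holds and $\|F+y\|\leq C_0\beta$. By the resolvent identity, the first order Taylor remainder of $F$ between two points $\omega,\omega'\in\Gamma$ is $O(|\omega-\omega'|^2)$. Therefore
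$$
2C_0\beta\geq\delta|\omega-\omega'|-C|\omega-\omega'|^2.
$$
Divide $[-1,1]^I$ into $(C\sqrt N/\delta)^N$ cubes of diameter $c\delta$. Each meets $\Gamma$ in a set of diameter at most $4C_0\beta/\delta$. Thus $|\Gamma|\leq(C\sqrt N\beta\delta^{-2})^N$. Integrating over the frozen variables and summing over $I$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:resbound}
Almost surely, for all sufficiently small $E$, the operator $1+\mR_0(\lambda)V_\omega$ is invertible and $\|\mR_{V_\omega}(\lambda)\|\leq2E^{-3\eps}$.
\end{lemma}

\begin{proof}
Fix $E$. Call $\omega\in\Omega_K$ bad if there are $\psi,g\in L^2(B)$ with
$$
\psi=\mR_0(\lambda)(g-V_\omega\psi),\qquad\|\psi\|=1,\qquad\|g\|\leq\beta^3.
$$
If $\omega\in\Omega_K$ is not bad, then $1+\mR_0V_\omega$ is invertible by the Fredholm alternative, and $\|\mR_{V_\omega}(\lambda)\|\leq\beta^{-3}$.

Let $\omega$ be bad. Put $u=g-V_\omega\psi$, $y=\Pi_Xu$ and $h=\Sigma y$. By \eqref{eq:split} and \eqref{eq:trunc}, $(1+GV_\omega)\psi=h+O(\beta^3)$. Hence
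$$
\|h\|\approx1,\qquad\|y\|\les1,\qquad\|T_\omega h+y\|\les\beta^3.
$$
Since $\Im\Sigma$ is nonnegative and commutes with $\Pi_{<n}$, we also have
$$
\Im\la\Sigma y,y\ra\leq\Im\la\mR_0u,u\ra=\Im\la\psi,g\ra\leq\beta^3.
$$
By Lemma~\ref{lem:subspace}, $(h,y)$ is within $O(\beta)$ of $\mL+i\mL$. Fix a $\beta$-net in a sufficiently large ball of $\mL$, with at most $(C/\beta)^{\dim\mL}$ points. As $T_\omega$ is real, we may pass to the real or the imaginary part of $(h,y)$. We obtain a point $(h',y')$ of the net with $\|h'\|\approx1$ and $\|T_\omega h'+y'\|\les\beta$. By Lemma~\ref{lem:smallball}, the bad $\omega$ lie in an event of probability at most
$$
(C/\beta)^{N-c\eps^2n^2}\big(\beta E^{-o(1)}\big)^N\leq E^{(c\eps^3-o(1))n^2}\leq E^{10}.
$$

By the Borel--Cantelli lemma, almost every $\omega\in\Omega_K$ is bad for only finitely many of the values $E_k=k^{-1/2}$. Every small $E$ is within $O(E^3)$ of some $E_k$. By \eqref{eq:Sigma} and Cauchy's estimate $\|\mR_0'(\lambda)\|\les E^{-2}$, so $\mR_0$ changes by $O(E)$ between the two energies. By \eqref{eq:resid} and a Neumann series, invertibility persists and $\mR_{V_\omega}$ changes by $O(E^{1-6\eps})$. Finally we take the union over $K$.
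\end{proof}

It remains to turn this bound into decay in time. We do not know that there is a pole free region of width comparable to $E$, so we estimate the total variation of the spectral density by counting zeros.

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Fix $\omega\in\bigcup_K\Omega_K$ for which Lemma~\ref{lem:resbound} holds. On the disc $|z-\lambda|\leq E/2$ put
$$
A(z)=(1+G(z)V)^{-1}\Sigma(z)V,\qquad d(z)=\det(1+A(z)),
$$
so that $\mR_V=(1+A)^{-1}(1+GV)^{-1}\mR_0$. For a trace class operator $A$, both $|\det(1+A)|$ and $\|\det(1+A)(1+A)^{-1}\|$ are at most $\det(1+|A|)$, see \cite[Chapter V]{GK}. Let $\Lambda=\log^3(1/E)$. Since
$$
\sum_\ell m(2\ell+1)\log(1+CE^{-2}e^{-\ell})\les\Lambda,
$$
\eqref{eq:Sigma} shows that $d$ and $d\,\mR_V$ are analytic and bounded by $e^{C\Lambda}$ on the disc. At the center, $(1+A)^{-1}=1-(1+\mR_0V)^{-1}\Sigma V$ and $\|(1+\mR_0V)^{-1}\|\leq E^{-1}$. So the same estimate gives $|d(\lambda)|\geq e^{-C\Lambda}$.

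Let $\|u\|=1$ and $\varphi=\Im\la\mR_Vu,u\ra$ on the real axis. For real $b$ with $|b|\les E^{-3\eps}$, the function $|d|^2(\varphi-b)$ extends analytically to the disc by reflection. The extension is bounded by $e^{C\Lambda}$, and its modulus at the center is at least $e^{-C\Lambda}|\varphi(\lambda)-b|$. By Jensen's formula, the equation $\varphi=b$ has
$$
O\big(\Lambda+\log_+|\varphi(\lambda)-b|^{-1}\big)
$$
solutions in $[\lambda-E/4,\lambda+E/4]$. The total variation of $\varphi$ on this interval is the integral in $b$ of the number of solutions. Since $|\varphi|\les E^{-3\eps}$ there, the variation is $O(E^{-3\eps}\Lambda)=O(E^{-4\eps})$.

Now split \eqref{eq:stone} at $E=1/|t|$, and integrate by parts once where $E>1/|t|$. Summing the variation over a geometric sequence of intervals gives the bound $|t|^{-1+4\eps}$, uniformly in $u$. Polarization gives the same bound for the operator norm. We conclude by letting $\eps\to0$ along a sequence.
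\end{proof}

\section{Lower bounds when there is a critical sphere}\label{sec:lower}

We show that near a critical sphere the spectral density fails to be uniformly compact, for every potential.

\begin{prop}\label{prop:lower}
Suppose that $p-\lambda_c$ has a multiple positive root, and let $V$ be arbitrary. There are $c>0$ and $\lambda_\ell\to\lambda_c$ such that, for large $\ell$, the operator $1+\mR_0(\lambda_\ell)V$ is invertible and $\Im\mR_V(\lambda_\ell)$ has at least $2\ell+1$ eigenvalues larger than $c$.
\end{prop}

\begin{proof}
Let $\sigma_i$ be the multiple positive roots, $\mu_i$ their multiplicities, and $\gamma_i=1-1/\mu_i$. Put $E_\ell=\max_i(b_\ell\sigma_i^\ell)^{1/\gamma_i}$, which tends to zero faster than exponentially. Choose a side of $\lambda_c$ on which the cluster of a maximizing $\sigma_i$ contains a real root. By the analytic Fredholm theorem we can pick $\lambda_\ell$ on this side with $E_\ell\leq|\lambda_\ell-\lambda_c|\leq2E_\ell$ and $1+\mR_0(\lambda_\ell)V$ invertible.

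By \eqref{eq:bl}, the contribution of $s_j$ to $\Sigma(\lambda_\ell)\Pi_\ell$ has norm comparable to $b_\ell|s_j|^{\ell+1/2}/|p'(s_j)|$. In the cluster of $\sigma_i$, \eqref{eq:cluster} shows that this is comparable to $b_\ell\sigma_i^\ell E_\ell^{-\gamma_i}$. The last quantity is at most one, and equals one for the maximizing $i$. The contributions of simple positive roots and of a cluster at zero tend to zero. Hence $\|\Pi_\ell\mR_0(\lambda_\ell)\|\les1$. By \eqref{eq:ImR0}, $\Pi_\ell\Im\mR_0(\lambda_\ell)$ has $2\ell+1$ eigenvalues that are bounded below. Finally, \eqref{eq:resid} gives
$$
\Pi_\ell\Im\mR_0=A\,(\Im\mR_V)\,A^*,\qquad A=\Pi_\ell(1+\mR_0V).
$$
Since $\|A\|\les1$, the claim follows from the min-max principle.
\end{proof}

\section{Spectral measures when the potential is generic}\label{sec:generic}

Fix a nonzero $f\in\mV$, and let $\mu_V$ be the spectral measure of $H$ associated with $f$. This section proves the following.

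\begin{prop}\label{prop:dense}
\begin{enumerate}[a)]
\item The set of $V\in\mV$ for which $H$ has no eigenvalue in $(\lambda_0,\infty)$ is a dense $G_\delta$.
\item Let $Z=1$. Then $D(\frac12)$ holds at $\lambda_0$ for an open dense set of $V\in\mV$. For a dense set of $V\in\mV$ we have $\mu_V((\lambda_0,\lambda_0+E))\gtrsim E^{1/2}$ as $E\downarrow0$.
\item Let $Z\geq2$. Then $\mu_V$ has an atom in $(\lambda_0,\infty)$ for a dense set of $V\in\mV$.
\end{enumerate}
\end{prop}

The first lemma turns an approximate solution into an exact one by changing the potential. The device of correcting along the nodal set before dividing comes from Ionescu and Jerison \cite{IJ}; see also \cite{Cue}.

\begin{lemma}\label{lem:divide}
For each $k$ there is an integer $C_k$ with the following property. Let $u,V$ be real and smooth, let $\lambda\in\R$, and suppose that $F=(H-\lambda)u$ is supported in a compact set $\Gamma$. Let $\Lambda\geq2$ bound $|\lambda|$, and on $\Gamma$ let it bound $(|u|+|\nabla u|)^{-1}$ and all derivatives of $u$ and $V$ of order at most $C_k$. If $\|F\|_{C^{C_k}}\leq\Lambda^{-C_k}$, then there are real smooth $W$ and $\psi$, with $W$ and $\psi-u$ supported in $\Gamma$, such that
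$$
(H+W-\lambda)\psi=0,\qquad\|W\|_{C^k}\leq\Lambda^{C_k}\|F\|_{C^{C_k}}.
$$
\end{lemma}

\begin{proof}
Let $P=(-1)^m(2m)!\,(|\nabla u|^{2m}+u^{2m})$. By the Leibniz rule, $(H-\lambda)(u^{2m}g)=Pg+u\,Qg$. Here $Q$ is a differential operator whose coefficients are polynomials in $\lambda$, $V$, $u$ and the derivatives of $u$. Take
$$
g=-F/P,\qquad\psi=u(1+u^{2m-1}g),\qquad W=-Qg/(1+u^{2m-1}g),
$$
with $g=0$ off $\Gamma$. The smallness of $F$ gives $|u^{2m-1}g|\leq\frac12$, and the claims follow.
\end{proof}

Next we show that a small change of any potential makes it invisible to one partial wave.

\begin{lemma}\label{lem:invisible}
Let $\kappa_*>0$ and $\lambda_c=p(\kappa_*^2)$. For a dense set of $V\in\mV$ there are $r_1<1$, a real spherical harmonic $Y$ of some degree $\ell$, and a real smooth solution of $(H-\lambda_c)\psi=0$ on $\R^3$, such that
$$
V=0\quad\text{and}\quad\psi=j_\ell(\kappa_*|x|)Y(\hat x)\qquad\text{for }|x|\geq r_1,
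$$
and $|\psi|+|\nabla\psi|>0$ for $r_1\leq|x|\leq1$.
\end{lemma}

\begin{proof}
For large $\ell$ there is a real spherical harmonic of degree $\ell$ with
\begin{equation}\label{eq:Y}
\|Y\|_{C^k}\leq C_k\ell^{k+1}\ \text{ for all }k,\qquad|Y|+|\nabla Y|\gtrsim\ell^{-6}\ \text{ on }S^2.
\end{equation}
Indeed, let $Y$ be the Gaussian random harmonic with variance one at each point. With probability at least $\frac12$ we have $\|Y\|_{L^2}\les1$, which gives the first bound and makes $|Y|+|\nabla Y|$ Lipschitz with constant $C\ell^3$. At a fixed point, $(Y,\nabla Y)$ consists of three independent Gaussians of variance at least one, so $\PP(|Y|+|\nabla Y|\leq2\delta)\les\delta^3$. A net of mesh $c\delta\ell^{-3}$ has $O(\ell^6\delta^{-2})$ points. A union bound with $\delta=c\ell^{-6}$ proves \eqref{eq:Y}.

By Lemma~\ref{lem:inv}, it suffices to approximate a potential $V_1\in\mV$ that is supported in $B(0,r_0)$, $r_0<1$, and for which $1+GV_1$ is invertible. Here $G=G(\lambda_c)$. Fix $r_1\in(r_0,1)$ and put
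$$
u=\frac{j_\ell(\kappa_*|x|)}{j_\ell(\kappa_*r_1)}Y(\hat x),\qquad w=-GV_1(1+GV_1)^{-1}u.
$$
Then $(H_0+V_1-\lambda_c)(u+w)=0$. Let $\Gamma$ be the shell $r_1-\ell^{-1}\leq|x|\leq r_1$. By \eqref{eq:bessel} and \eqref{eq:Y}, on $\Gamma$ we have $|u|+|\nabla u|\gtrsim\ell^{-6}$, and each derivative of $u$ is bounded by a power of $\ell$. On the other hand, $\|V_1u\|\les\ell(r_0/r_1)^\ell$. Writing $w=-G(1+V_1G)^{-1}V_1u$, we see that each derivative of $w$ is exponentially small in $\ell$ on $\Gamma$.

Let $\eta$ be a cut-off that equals one inside the shell and zero outside it, with $\partial^k\eta=O(\ell^k)$. Then $(H_0+V_1-\lambda_c)(u+\eta w)$ is supported in $\Gamma$ and is exponentially small in every $C^k$. Apply Lemma~\ref{lem:divide} with $\Lambda$ a power of $\ell$. For any given $k$, the resulting $W$ tends to zero in $C^k$ as $\ell\to\infty$. After renormalizing $Y$, the potential $V_1+W$ has all the required properties, because $j_\ell(\kappa_*r)\neq0$ for $0<r\leq1$ when $\ell$ is large.
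\end{proof}

We will also need the solutions to overlap with $f$. Suppose that $\psi\neq0$ is a real smooth solution of $(H-\lambda)\psi=0$ with $\la\psi,f\ra=0$. By Lemma~\ref{lem:ucp} the open set $\{f\psi\neq0\}$ is nonempty. Choose a real $h\in C_c^\infty$ supported in it with $\la h,f\ra\neq0$. For small $\tau\neq0$, make the replacement
\begin{equation}\label{eq:tweak}
\psi\mapsto\psi+\tau h,\qquad V\mapsto V-\frac{\tau(H-\lambda)h}{\psi+\tau h}.
\end{equation}
This preserves the equation, moves $V$ arbitrarily little in $\mV$, and achieves $\la\psi,f\ra\neq0$.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
a) For each $k$, consider the $V$ for which $H$ has an eigenvalue in $[\lambda_0+1/k,k]$ with an eigenfunction satisfying $\|\psi\|_{L^2(B)}=1$ and $\|\psi\|_{L^2(\R^3)}\leq k$. This set is closed, by weak compactness in $H^{2m}$ and the compact embedding into $L^2(B)$. So the set in a) is a $G_\delta$.

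For density, let $V_1\in\mV$ be supported in $B(0,r_0)$, and pick $x_0$ with $r_0<|x_0|<1$. Let $(\theta_k)$ be a dense sequence in $S^2$. Let $B_k$ be the closed ball with center $x_0+4^{-k}\theta_k$ and radius $4^{-k}/k$. For $k\geq k_0$ these balls are disjoint and lie in $r_0<|x|<1$. Choose nonzero smooth $W_k\geq0$ supported in $B_k$ so that $W=\sum_{k\geq k_0}W_k$ is as small in $\mV$ as we wish. Let $V=V_1+W$.

Suppose that $\psi$ is a real eigenfunction with eigenvalue $\lambda>\lambda_0$. Write $p(s)-\lambda=(s-\kappa^2)Q(s)$ with $\kappa>0$. Then $w=Q(-\Delta)\psi$ is smooth, lies in $L^2$, and satisfies $(-\Delta-\kappa^2)w=-V\psi$. By Rellich's theorem, an $L^2$ solution of the Helmholtz equation outside a ball vanishes there. By analyticity, $w$ therefore vanishes on the complement of $\overline{B(0,r_0)}\cup\{x_0\}\cup\bigcup B_k$, which is connected. Integrating by parts on $B_k$ gives
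$$
\int W_k\,\psi\,\cos\big(\kappa(x-x_0)\cdot\theta_k\big)\,dx=0.
$$
For large $k$ the cosine is positive on $B_k$, so $\psi$ has a zero in $B_k$. By Lemma~\ref{lem:ucp}, $\psi$ has a first nonzero homogeneous Taylor term at $x_0$. This term must vanish at every cluster point of $(\theta_k)$, that is, on all of $S^2$. This is a contradiction.

b) When $Z=1$, the only nonnegative root of $p-\lambda_0$ is a double root $s_*=\kappa_*^2>0$. Take $\lambda_c=\lambda_0$. Let $s(k)$ be the analytic solution of $p(s)=\lambda_0+k^2$ with $s(0)=s_*$ and $s'(0)>0$. Define $\mF(k):L^2(S^2)\to L^2(B)$ by
$$
\mF(k)a(x)=\frac{s'(k)^{1/2}s(k)^{1/4}}{4\pi}\int_{S^2}e^{i\sqrt{s(k)}\,x\cdot\theta}a(\theta)\,d\theta.
$$
Then $\mF(k)\mF(k)^*=s'(k)J(\sqrt{s(k)})$. Write $\mF(\pm k)=\mC(k)\pm k\mS(k)$, with $\mC$ and $\mS$ smooth and even in $k$. Since $p'(s(k))s'(k)=2k$, formula \eqref{eq:split} for $k>0$ becomes
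\begin{equation}\label{eq:hat}
\mR_0(\lambda_0+k^2)=\mN+\frac ik\,\mC\mC^*,\qquad\mN=G(\lambda_0+k^2)+ik\,\mS\mS^*.
\end{equation}

Let $\mathcal O$ be the set of $V\in\mV$ for which $1+G(\lambda_0)V$ is invertible. It is open, and it is dense by Lemma~\ref{lem:inv}. For $V\in\mathcal O$, the operators $(1+\mN V)^{-1}$ and $\mA=\mC^*V(1+\mN V)^{-1}\mC$ are smooth near $k=0$. With $v=(1+\mN V)^{-1}\mC a$ we find $\Im\la\mA a,a\ra=-k\|\mS^*Vv\|^2\leq0$. Hence $\|(\mA-ik)^{-1}\|\leq1/k$. It follows that $1+\mR_0V$ is invertible, and multiplying out shows that
$$
\mR_V=(1+\mN V)^{-1}\mN+(1+\mN V)^{-1}\mC(\mA-ik)^{-1}\mC^*(1+V\mN)^{-1}.
$$
So $\|\mR_V\|\les k^{-1}$ and $\|\partial_k\mR_V\|\les k^{-2}$. Now \eqref{eq:osc} gives $D(\frac12)$.

By Lemma~\ref{lem:invisible} and \eqref{eq:tweak}, a dense set of $V\in\mathcal O$ admits a solution $\psi=u+w$ of $(H-\lambda_0)\psi=0$ with $u=j_\ell(\kappa_*|x|)Y$, $w\in C_c^\infty(B)$ and $\la f,\psi\ra\neq0$. Note that $(H_0-\lambda_0)w=-V\psi$, and that $u=\mC(0)a$ for a multiple $a$ of $Y$. Let $\lambda=\lambda_0+k^2$, $\phi=\mR_V(\lambda)f$ and $g=f-V\phi$. Then $\phi=\mR_0(\lambda)g$, so $(H_0-\lambda)\phi=g$, and $\|\phi\|+\|g\|\les1/k$. Integration by parts and $\mC(k)-\mC(0)=O(k^2)$ give
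$$
\la f,\psi\ra=\la g,u\ra+\la g,w\ra+\la\phi,V\psi\ra=\la g,u\ra-k^2\la\phi,w\ra=\la\mC(k)^*g,a\ra+O(k).
$$
Thus $\|\mC(k)^*g\|\gtrsim1$ for small $k$. By \eqref{eq:hat},
$$
\Im\la\mR_V(\lambda)f,f\ra=\Im\la\mR_0(\lambda)g,g\ra\geq k^{-1}\|\mC(k)^*g\|^2\gtrsim(\lambda-\lambda_0)^{-\frac12}.
$$
Integration in $\lambda$ completes the proof of b).

c) There are a critical point $s_*=\kappa_*^2>0$ and energies $\lambda>\lambda_0$ tending to $\lambda_c=p(s_*)$ for which the cluster of $s_*$ contains a nonreal root. Indeed, if $p'$ has a multiple positive zero, its cluster has at least three members, of which at most two are real, and we take $\lambda>\lambda_c$. Otherwise $p$ has a nondegenerate local maximum in $(0,\infty)$, and again we take $\lambda>\lambda_c$. We thus have $p(\kappa^2)=\lambda$ with $\Im\kappa>0$ and $\kappa\to\kappa_*$.

Let $V$, $\psi$, $r_1$, $\ell$ and $Y$ be as in Lemma~\ref{lem:invisible}. The function
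$$
u_\kappa=\Re\big[h^{(1)}_\ell(\kappa|x|)\big]\,Y(\hat x)
$$
solves $(H_0-\lambda)u_\kappa=0$ for $x\neq0$ and decays exponentially with all its derivatives. As $\kappa\to\kappa_*$, it converges to $j_\ell(\kappa_*|x|)Y$ in $C^\infty$ on the shell $\Gamma=\{r_1\leq|x|\leq1\}$. Let $\eta\in\mV$ equal one for $|x|\leq r_1$. Then
$$
\big(H+(\lambda-\lambda_c)\eta-\lambda\big)\big(\eta\psi+(1-\eta)u_\kappa\big)
$$
is supported in $\Gamma$ and tends to zero in $C^\infty$. Since $|\psi|+|\nabla\psi|>0$ on $\Gamma$, Lemma~\ref{lem:divide} applies. It gives potentials in $\mV$, arbitrarily close to $V$, for which $\lambda$ is an eigenvalue. After the replacement \eqref{eq:tweak}, the eigenfunction is not orthogonal to $f$.
\end{proof}

\section{High Energy}\label{sec:high}

The energies away from the thresholds cause no difficulty, even when there are embedded eigenvalues.

\begin{prop}\label{prop:high}
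The operator $H$ has no singular continuous spectrum. If $a\leq2$ and $D(a)$ holds at every threshold, then for each ball $B'$ with closure in $B$,
$$
\|e^{-itH}P_{ac}(H)\|_{L^1(B')\to L^\infty(B')}\les|t|^{-a},\qquad|t|\geq1.
$$
\end{prop}

\begin{proof}
If $\lambda_c$ is not a threshold, all nonnegative roots of $p-\lambda_c$ are positive and simple. So $\mR_0$ continues analytically across $\lambda_c$, and $\mR_V$ continues meromorphically. Since $R$ is arbitrary, this excludes singular continuous spectrum. By the spectral theorem a real pole is simple and its residue is self-adjoint. Therefore $\Im\mR_V(\lambda)$ extends real analytically across $\lambda_c$, and $D(2)$ holds there.

By a partition of unity, the norm of \eqref{eq:stone} is $O(|t|^{-a})$ for every $\eta\in C_c^\infty(\R)$. We apply this to $\eta$, $\lambda\eta$ and $\lambda^2\eta$. Using the elliptic estimate $\|u\|_{L^\infty(B')}\les\|u\|+\|Hu\|$ on the left, and then for the adjoint, we obtain the stated bound for $e^{-itH}\eta(H)P_{ac}(H)$.

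Now let $\lambda$ be large. On the disc $|z-\lambda|\leq\lambda^{3/4}$, the continued roots satisfy $|\kappa_j|\approx\lambda^{1/(2m)}$ and $\Im\kappa_j\geq-C$. By \eqref{eq:R0}, the kernel of $\mR_0(z)$ on $B\times B$ is $O(|\kappa_j|^{3-2m})=O(\lambda^{-1/4})$. By a Neumann series the same holds for $\mR_V(z)$. Cauchy's estimates then give $|\partial_\lambda^j\mR_V(\lambda)(x,y)|\les\lambda^{-(1+3j)/4}$. Insert a smooth cut-off to $\lambda\les L$ and integrate by parts twice. The high energy part has kernel $O(t^{-2})$ uniformly in $L$, and we let $L\to\infty$.
\end{proof}

We can now assemble the proofs of the theorems. For the upper bounds we use the balls $B(0,R)$ with large integer $R$, so only countably many conditions are imposed on $V$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $\lambda_c$ be a threshold. If $p-\lambda_c$ has a positive root, Proposition~\ref{prop:random} applies. Otherwise $\lambda_c=p(0)$. Then Proposition~\ref{prop:origin} and Fubini's theorem in the variable $\omega_0$ show that $D(1+\frac1{2\nu})$ holds almost surely. When $Z=0$ only the second case occurs. Proposition~\ref{prop:high} completes the proof.
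\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may center $B$ at the origin. Suppose that the integral is finite. By Fourier inversion in \eqref{eq:stone}, $\Im\mR_V(\lambda)$ then extends to a norm continuous function on $\R$. The compact operators $\Im\mR_V(\lambda_\ell)$ of Proposition~\ref{prop:lower} therefore converge in norm. So the $(2\ell+1)$-st eigenvalue of $\Im\mR_V(\lambda_\ell)$ tends to zero, which contradicts that proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The statements on the spectrum follow from Proposition~\ref{prop:dense} a), c) and Proposition~\ref{prop:high}. If $Z\leq1$, Proposition~\ref{prop:origin} applies at $p(0)$, and \eqref{eq:regular} defines a dense $G_\delta$ subset of $\mV$. Together with Proposition~\ref{prop:dense} b) and Proposition~\ref{prop:high}, this gives the upper bounds in i) and ii).

For the lower bounds, let $\sigma=\frac12$ if $Z=1$ and $\sigma=0$ if $Z\geq2$. Let $\mathcal U_k$ be the set of $V\in\mV$ for which there are $T>k$ and an open interval $I\subset(\lambda_0,\infty)$ of length $1/T$ with
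$$
\mu_V(I)>k\,\vartheta(T)\,T^{-\sigma}.
$$
The measure $\mu_V$ depends weakly continuously on $V$, so $\mu_V(I)$ is lower semicontinuous and $\mathcal U_k$ is open. It is dense by Proposition~\ref{prop:dense} b) or c).

Let $V$ belong to every $\mathcal U_k$ and to the set in Proposition~\ref{prop:dense} a). Then $\mu_V$ agrees with its absolutely continuous part $\mu_V^{ac}$ on $(\lambda_0,\infty)$. Given $k$, take $T$ and $I$ as above and let $\lambda$ be the midpoint of $I$. The Fej\'er kernel gives
\begin{align*}
2M_f(T)&\geq\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{it\lambda}\la e^{-itH}P_{ac}(H)f,f\ra\,dt\\
&=\int\Big(\frac{\sin(T(\lambda'-\lambda)/2)}{T(\lambda'-\lambda)/2}\Big)^2d\mu_V^{ac}(\lambda')\geq\frac12\mu_V(I)>\frac k2\,\vartheta(T)\,T^{-\sigma}.
\end{align*}
Since $k$ is arbitrary, this proves the lower bounds in ii) and iii). By Baire's theorem, the intersection of the countably many sets we have used is a dense $G_\delta$.
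\end{proof}

\end{document}
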